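# Width and tail of the distribution of tunnelling times in the Sherrington-Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the sample-to-sample distribution of the equilibrium tunnelling time $\tau$ of the Sherrington-Kirkpatrick model, the mean time that the overlap of two clones takes to reverse its sign and come back. They hold at every $T<T_c$, for binary and Gaussian couplings. If $\overline{\ln\tau}=O(N^{1/3})$, the width of $\ln\tau$ is $O(N^{7/30})$. Hence $\ln\tau/N^{1/3}$ has no non-trivial limit distribution. In the large deviation range, $-\ln{\rm Prob}(\ln\tau\ge x)$ is of exact order $x^{6/5}N^{-1/5}$, which gives the tail exponent $\eta=6/5$.

---

In the spin glass phase of the Sherrington-Kirkpatrick (SK) model, a local dynamics has to cross free energy barriers that grow with the number of spins $N$. The resulting time scales vary greatly between disorder samples, so one needs their distribution as well as their typical size.

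Analytical arguments [1,2] and numerical work [3,4,5] point to $\overline{\ln\tau}\propto N^\psi$ with $\psi=1/3$. The shape of the distribution is disputed. Let $\Delta\propto N^{\psi_{width}}$ be the standard deviation of $\ln\tau$, and let $\eta$ be the exponent of its upper tail, $\ln P\propto-x^\eta$. Bittner and Janke [4] find $\psi_{width}\approx0.25$. Monthus and Garel [5] find $\eta\simeq1.36$ and infer $\psi_{width}\simeq0.26$. Billoire [6] simulated binary couplings up to $N=512$ and concluded instead that

$$P_N(\ln\tau)=N^{-1/3}\,\hat P(\ln\tau/N^{1/3})\tag{1}$$

with a fixed density $\hat P$, so that $\psi_{width}=\psi=1/3$. His data left $\eta$ undetermined.

The rigorous results known to us concern typical samples. At low enough temperature the worst-case mixing time is exponential in $N$ [7]. From an equilibrium start, for all $T<T_c$ and Gaussian couplings, the mixing time lies between $\exp(N^{1/10000})$ [8] and $\exp(N^{1-\delta})$ with $\delta=1/(4\cdot10^7)$ [9]. These bounds do not decide between the pictures above.

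Much more is known about the free energy. Fix $\beta=1/T>1$ and put

$$\phi(\sigma)=\beta N^{-1/2}(\sigma_i\sigma_j)_{i<j},\qquad Z=\sum_\sigma e^{J\cdot\phi(\sigma)},\qquad F=\ln Z,\qquad\mu(\sigma)=e^{J\cdot\phi(\sigma)-F}.$$

The couplings $J_{ij}$ are independent, and either standard Gaussian or uniform on $\pm1$. An overline or $\mathbb E$ denotes the disorder average, and brackets the thermal average. Throughout, $N$ is large. The positive constants $c,C$ may change between occurrences, and depend only on $\beta$ and the threshold $q_0$ fixed below.

For Gaussian couplings, with $p=\lim\overline F/N$, Aronow and Lopatto [10, Theorems 1.4 and 1.5] proved

$$0\le Np-\overline F\le CN^{1/3},\tag{2}$$

$$e^{-Cx^{6/5}N^{-1/5}}\le{\rm Prob}(F\ge Np+x)\le e^{-cx^{6/5}N^{-1/5}}\qquad(CN^{1/3}\le x\le cN).\tag{3}$$

The exponent in (3) was predicted by replica computations [12]. Theorem 1.2 of [11] gives

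$$\mathbb E\exp\big(cN^{-1/6}(F-\overline F)\big)\le C.\tag{4}$$

(It is stated there for $F$ plus an independent centred Gaussian, which Jensen's inequality removes.) We also use that the mean squared overlap $\overline{\langle q^2\rangle}$ has a limit $\Sigma^2>0$ [13].

In this note we show that these static results control the distribution of a dynamical time scale. Run two independent clones $\xi=(\sigma,\rho)$ in the same sample, each spin being updated at rate one by the heat bath rule. Their overlap is $q=N^{-1}\sum_i\sigma_i\rho_i$. Fix $0<q_0<\Sigma$ and let $A_\pm=\{\pm q\ge q_0\}$. We define $\tau$ as the mean duration of a round trip $A_+\to A_-\to A_+$ in an infinitely long run. It is a stationary, two-clone counterpart of the flip times of [3], and it depends on $J$ only.

This time has a classical variational form [14]. The pair of clones is reversible for $\pi=\mu\otimes\mu$, with generator $\mathcal L$ and Dirichlet form

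$$\mathcal E(f)=\sum_{\{\xi,\xi'\}}g(\xi,\xi')\,(f(\xi)-f(\xi'))^2,\qquad g(\xi,\xi')=\frac{\pi(\xi)\pi(\xi')}{\pi(\xi)+\pi(\xi')}.$$

The sum runs over pairs of neighbours, and each $\xi$ has $2N$ neighbours. Let $h(\xi)$ be the probability of reaching $A_+$ before $A_-$. The rate of departures from $A_+$ that reach $A_-$ before returning is $\sum_{\xi\in A_+}\sum_{\xi'}g(\xi,\xi')(1-h(\xi'))=\mathcal E(h)$. Therefore

$$1/\tau=\mathcal E(h)=\min\{\mathcal E(f):\ f=1\text{ on }A_+,\ f=0\text{ on }A_-\}.\tag{5}$$

Metropolis updates at random sites multiply each $g$ by a factor between 1 and 2, so the bounds (6) to (9) below hold for them too.

Write $m=\overline{\ln\tau}$ and $D=|m|+N^{1/3}$. Our results, for both kinds of couplings and every $\beta>1$, are the following.

**(A) Width.** *The variance of $\ln\tau$ satisfies*

$$\Delta^2\le C\min\big\{N^{1/6}(|m|+N^{1/6}),\ N^{1/5}D^{4/5}\big\},\tag{6}$$

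*and for $0<x\le N$,*

$${\rm Prob}(|\ln\tau-m|\ge x)\le C\exp\Big(-\frac{c\,x^2}{N^{1/5}(D+x)^{4/5}}\Big).\tag{7}$$

**(B) Tail.** *One has $D\le CN^{1-\delta}$, and*

$$e^{-Cx^{6/5}N^{-1/5}}\le{\rm Prob}(\ln\tau\ge x)\le e^{-cx^{6/5}N^{-1/5}}\qquad(CD\le x\le cN),\tag{8}$$

$$cNa^6\le\ln\overline{\tau^a}\le CNa^6\qquad\big(C(D/N)^{1/5}\le a\le c\big).\tag{9}$$

*The lower bound in (8) holds already for $CN^{1/3}\le x\le cN$.*

Statement (A) excludes the scaling form (1) for $\tau$, with no assumption on $\psi$. Let $b_N\gg N^{1/6}$, and suppose that the median $M$ of $\ln\tau$ is $O(b_N)$. By (6),

$$|m-M|\le\Delta\le|m|/2+CN^{1/6}.$$

Hence $m=O(b_N)$, and then $\Delta^2=O(N^{1/6}b_N)=o(b_N^2)$. So any limit law of $\ln\tau/b_N$ is a point mass. For $b_N=N^{1/3}$ the second bound in (6) gives $\Delta=O(N^{7/30})$, which is also below the exponents $0.25$ and $0.26$ quoted above.

The time measured in [6] is not $\tau$. It is the time $\tau_J$ at which $q_J(t)=N^{-1}\sum_i\langle\sigma_i(0)\sigma_i(t)\rangle$ falls to $\frac12\sqrt{\langle q^2\rangle}$. For the heat bath dynamics the two are related by

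$$q_J(t)\ge\langle|q|\rangle-2q_0-\sqrt{2t/\tau}.\tag{10}$$

Indeed, the matrix $\mathsf C_{ij}=\langle\sigma_i(0)\sigma_j(t)\rangle$ is positive semidefinite, so in $L^2(\pi)$

$$\|e^{t\mathcal L/2}q\|^2=N^{-2}\,{\rm Tr}\,\mathsf C^2\le q_J(t)^2.$$

The function $f=2h-1$ satisfies $|f|\le1$, $\langle qf\rangle\ge\langle|q|\rangle-2q_0$ and $\|f-e^{t\mathcal L/2}f\|^2\le t\,\mathcal E(f)/2=2t/\tau$. Taking the scalar product of $e^{t\mathcal L/2}q$ with $f$ gives (10).

Thus $\tau_J\ge\epsilon^2\tau/2$ in every sample where $\langle|q|\rangle-2q_0$ exceeds the threshold by $\epsilon$. We have no reverse inequality, and we do not prove that $\ln\tau_J$ is self-averaging.

We turn to the proofs, starting with Gaussian couplings. The free energy enters through

$$\Lambda(s)=s^{-1}\ln\mathbb E\,e^{s(F-\overline F)}\ge0\qquad(s>0).$$

We need three estimates on it:

$$\Lambda(cN^{-1/6})\le CN^{1/6},\tag{11}$$

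$$\Lambda(s)\le C_1Ns^5\qquad(s\ge N^{-2/15}),\tag{12}$$

$$\Lambda(s)\ge c_1Ns^5\qquad(C_2N^{-2/15}\le s\le c_2),\tag{13}$$

where we may take $C_2\ge1$ and $c_2\le1/2$.

The first is (4). For the second, Gaussian concentration gives ${\rm Prob}(F\ge\overline F+x)\le e^{-x^2/(\beta^2N)}$. This extends the upper bound in (3), with a smaller constant, to all $x\ge x_0=CN^{1/3}$. Since $2sx-cx^{6/5}N^{-1/5}\le CNs^6$,

$$\mathbb E\,e^{s(F-Np)}\le e^{sx_0}+e^{CNs^6}\int_{x_0}^\infty se^{-sx}\,dx\le e^{sx_0}+e^{CNs^6}.$$

Now (12) follows from (2), because $N^{1/3}$ and $1/s$ are both at most $Ns^5$ in its range. For (13), use $\mathbb E\,e^{s(F-\overline F)}\ge e^{sx}\,{\rm Prob}(F\ge Np+x)$ and the lower bound in (3), with $x$ a small multiple of $Ns^5$.

The link with the dynamics is an inequality valid for every $J$. Put $Y=\ln(2N\tau)$ and $\Phi(\xi)=\phi(\sigma)+\phi(\rho)$, so that $\ln\pi(\xi)=J\cdot\Phi(\xi)-2F$. The minimizer in (5) is unique and depends smoothly on the conductances. By stationarity, the derivative of $1/\tau$ with respect to $g(\xi,\xi')$ is $(h(\xi)-h(\xi'))^2$. The chain rule then gives, for the gradient in $J$,

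$$\nabla Y=2\nabla F-\sum_\xi\nu(\xi)\Phi(\xi),\tag{14}$$

where

$$\nu(\xi)=\tau\sum_{\xi'\sim\xi}g(\xi,\xi')\,(h(\xi)-h(\xi'))^2\,\frac{\pi(\xi')}{\pi(\xi)+\pi(\xi')}.$$

By (5), $\nu$ is a probability measure. It describes where the bottleneck lies. Since $g(\xi,\xi')\le\pi(\xi)$ and $0\le h\le1$,

$$\nu\le e^Y\pi.$$

In particular $Y\ge0$. Equation (14) also shows that $Y$ is $C\sqrt N$-Lipschitz.

For any vector $V$ in the space of couplings, Jensen's inequality gives

$$\sum_\xi\nu(\xi)\,V\cdot\Phi(\xi)\le\ln\sum_\xi\nu(\xi)e^{V\cdot\Phi(\xi)}\le Y(J)+2F(J+V)-2F(J).$$

Convexity of $F$ gives $-V\cdot\nabla F(J)\le F(J-V)-F(J)$. Insert both bounds in (14), and then repeat with $-V$. The result is

$$|V\cdot\nabla Y(J)|\le Y(J)+2\big[F(J+V)+F(J-V)-2F(J)\big].\tag{15}$$

In words, a change of the couplings that moves the barrier appreciably would, if continued in a straight line, produce a large free energy in one of the two directions. Estimates (11) and (12) say that this is improbable.

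To make this quantitative we use the Boué-Dupuis formula [15]; see [16, Lemma 1] for the version needed here. Let $(W_t)_{t\le1}$ be a standard Brownian motion in the space of couplings, so that $W_1$ has the law of $J$. For a progressively measurable control $u$, put

$$U=\int_0^1u_t\,dt,\qquad R=\tfrac12\,\mathbb E\int_0^1|u_t|^2\,dt.$$

For every Lipschitz function $G$,

$$\ln\mathbb E\,e^{G(W_1)}=\sup_{u:\,R<\infty}\big[\mathbb E\,G(W_1+U)-R\big].\tag{16}$$

Fix such a control and $s>0$, and define

$$f(\theta)=\mathbb EF(W_1+\theta U)-\overline F,\qquad y(\theta)=\mathbb EY(W_1+\theta U).$$

Applying (16) to $sF$ with the control $\theta u$ gives $f(\theta)\le\Lambda(s)+\theta^2R/s$ for all real $\theta$. As $f$ is convex and $f(0)=0$, we also have $-f(\theta)\le f(-\theta)$.

Let $0\le\theta\le1\le\lambda$. Apply (15) at $J=W_1+\theta U$ with $V=\lambda U$, and average:

$$\begin{aligned}\lambda|y'(\theta)|&\le y(\theta)+2\big[f(\theta+\lambda)+f(\theta-\lambda)+2f(-\theta)\big]\\&\le y(\theta)+8\Lambda(s)+12\lambda^2R/s.\end{aligned}$$

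Since $y(0)=\overline Y$ and $e^{1/\lambda}-1\le2/\lambda$, Gronwall's lemma yields

$$|y(1)-\overline Y|\le\frac2\lambda\big(\overline Y+8\Lambda(s)\big)+\frac{24\lambda R}s.$$

Given $0<|a|\le s/24$, choose $\lambda=s/(24|a|)$. Then

$$a\,(y(1)-\overline Y)-R\le48a^2\big(\overline Y+8\Lambda(s)\big)/s$$

for every control. A second use of (16), now with $G=aY$, gives

$$\ln\mathbb E\,e^{a(Y-\overline Y)}\le48\,a^2\,\frac{\overline Y+8\Lambda(s)}s\qquad(|a|\le s/24).\tag{17}$$

So far $A_\pm$ could have been any two disjoint nonempty sets that do not depend on $J$.

Before exploiting (17) we carry it over to binary couplings. For the tail we will also need the set $S$ of pairs with overlap $0$ if $N$ is even and $-1/N$ if $N$ is odd, and its partition function $Z_S=Z^2\pi(S)$. We claim that if $G$ is $F$, $\ln Z_S$ or $Y$, then

$$\big|\ln\mathbb E_{\rm binary}\,e^{aG}-\ln\mathbb E_{\rm Gauss}\,e^{aG}\big|\le C|a|\qquad(|a|\le1).\tag{18}$$

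Letting $a\to0$ shows that the means also differ by at most $C$.

We first bound the derivatives of $G$ in a single coupling. Start from any real $J$, and add to one coupling a complex number $z$ with $|z|\le\epsilon\sqrt N$. Each Boltzmann weight is multiplied by $e^{\pm\beta z/\sqrt N}$. If $\epsilon=\epsilon(\beta)$ is small, then $Z$, $Z_S$ and every $g(\xi,\xi')$ are multiplied by analytic factors within $1/4$ of 1.

To treat $\tau$, use $\mathcal E$ as a scalar product $(\cdot,\cdot)$ on functions modulo constants. The perturbed form is represented by an operator $1+T_z$, analytic in $z$, with $\|T_z\|\le1/4$. Let $\Pi$ be the orthogonal projection on the functions that vanish on $A_+\cup A_-$. The unit vector $e=\sqrt\tau\,h$ satisfies $\Pi e=0$. For real $z$, solving the minimization (5) gives

$$\frac{\tau(0)}{\tau(z)}=1+(e,T_ze)-\big(e,\,T_z\Pi\,(1+\Pi T_z\Pi)^{-1}\,\Pi T_ze\big).$$

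The right side is analytic in the disc and within $1/4+1/12=1/3$ of 1. In all three cases, therefore, $G(z)-G(0)$ extends analytically to the disc and is bounded by 1. By Cauchy's estimates, $|\partial^kG|\le CN^{-k/2}$ for $1\le k\le4$, uniformly in $J$.

Now regard $\chi=e^{aG}$ as a function of the value $t$ of one coupling. It satisfies $|\chi''''(t)|\le C|a|N^{-2}\chi(t)$ and $e^{-C|t|}\le\chi(t)/\chi(0)\le e^{C|t|}$. The two laws have the same first three moments. By Taylor's formula, the two averages of $\chi$ have a ratio within $e^{\pm C|a|/N^2}$, whatever the other couplings are. Replacing the $N(N-1)/2$ couplings one at a time proves (18).

Combining (17) and (18), we have for both laws

$$\ln\mathbb E\,e^{a(\ln\tau-m)}\le C|a|+Ca^2\,\frac{\overline Y+\Lambda(s)}s\qquad\big(|a|\le\min\{1,s/24\}\big),\tag{19}$$

where $\Lambda$ is the Gaussian function and $\overline Y=m+\ln2N$.

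Statement (A) now follows by choosing $s$. Put $v=(\overline Y+\Lambda(s))/s+(24/s)^2+1$. Taking $a=\pm v^{-1/2}$ in (19) gives $\mathbb E\,e^{|\ln\tau-m|/\sqrt v}\le C$, and hence $\Delta^2\le Cv$. The choice $s=cN^{-1/6}$ with (11) gives the first bound in (6). The choice $s=(D/N)^{1/5}$ with (12) gives the second.

For (7), take $s=((D+x)/N)^{1/5}$, so that $\overline Y+\Lambda(s)\le C(D+x)$. Take $|a|=\epsilon xs/(D+x)$ with $\epsilon$ a small constant. This is allowed, because $|a|\le\epsilon s$ and $|a|\le\epsilon(x/N)^{1/5}$. The last term of (19) is then at most $|a|x/2$. Markov's inequality bounds each tail by $Ce^{-|a|x/2}$, which is (7).

We come to the tail. The upper bound in (8) is (7) applied to the deviation $x/2$. For the lower bound, insert the indicator of $\{q>0\}$ in (5). Every edge that leaves this set ends in $S$, so $1/\tau\le2N\pi(S)$. Equivalently,

$$Y\ge X:=-\ln\pi(S).$$

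We show that samples with an unusually large $Z$ have a large $X$. The starting point is

$$\mathbb E\,Z_S^s\le e^{Cs}\,(\mathbb E\,Z^s)^2\qquad(0<s\le1).\tag{20}$$

By (18) it suffices to prove this for Gaussian couplings. Let $J'$ and $J''$ be independent copies of $J$. For $\xi=(\sigma,\rho)\in S$, define

$$G_1(\xi)=J\cdot\Phi(\xi),\qquad G_0(\xi)=J'\cdot\phi(\sigma)+J''\cdot\phi(\rho).$$

The covariance of $G_1$ minus that of $G_0$ is

$$\Gamma(\xi,\xi')=\tfrac{\beta^2}2\big[Nq(\sigma,\rho')^2+Nq(\rho,\sigma')^2-2\big].$$

Thus $\Gamma\ge-\beta^2$ everywhere, and $\Gamma(\xi,\xi)\le0$ on $S$. Let $Z_t=\sum_{\xi\in S}e^{\sqrt t\,G_1+\sqrt{1-t}\,G_0}$, and let $\langle\cdot\rangle_t$ average over independent draws $\xi,\xi'$ from the corresponding Gibbs measure. Gaussian integration by parts gives

$$\frac d{dt}\mathbb E\,Z_t^s=\frac s2\,\mathbb E\Big[Z_t^s\big\langle\Gamma(\xi,\xi)-(1-s)\Gamma(\xi,\xi')\big\rangle_t\Big]\le\frac{s\beta^2}2\,\mathbb E\,Z_t^s.$$

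Since $Z_1=Z_S$ and $Z_0\le Z(J')Z(J'')$, (20) follows.

In the next step $\Lambda$ refers to the law of the couplings under study. By (18), the bounds (12) and (13) remain valid for $s\le1$ after adjusting the constants. Fix an integer $k$ with $c_12^{5k}\ge2C_1$. Given $x$, define $r$ by $x=C_1Nr^5/k$. For suitable constants, $CN^{1/3}\le x\le cN$ implies $C_2N^{-2/15}\le r\le2^{-k}c_2$. Then

$$\Lambda(2^kr)-\Lambda(r)\ge C_1Nr^5=kx.$$

Hence some $s\in\{r,2r,\dots,2^{k-1}r\}$ satisfies $\Lambda(2s)-\Lambda(s)\ge x$.

Let $\mathbb Q$ be the disorder law with density $Z^{2s}/\mathbb EZ^{2s}$. Because $Z_S^s=Z^{2s}e^{-sX}$, inequality (20) gives

$$\mathbb E_{\mathbb Q}\,e^{-sX}\le e^{Cs-2s[\Lambda(2s)-\Lambda(s)]}\le e^{Cs-2sx}.$$

Therefore $\mathbb Q(X<x)\le e^{Cs-sx}\le1/2$, as $sx\ge cN^{1/5}$. By the Cauchy-Schwarz inequality,

$$\frac14\le\mathbb Q(X\ge x)^2\le{\rm Prob}(X\ge x)\,\frac{\mathbb EZ^{4s}}{(\mathbb EZ^{2s})^2}\le{\rm Prob}(X\ge x)\,e^{4s\Lambda(4s)}.$$

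By (12), $4s\Lambda(4s)\le CNr^6\le Cx^{6/5}N^{-1/5}$. Since $\ln\tau\ge X-\ln2N$, using this estimate at $2x$ proves the lower bound in (8).

The moments follow at once. Inequality (19) with $s=24a$, together with (12), gives $\ln\overline{\tau^a}\le C(aD+Na^6)$, which is the upper bound in (9). The lower bound comes from $\overline{\tau^a}\ge e^{ax}\,{\rm Prob}(\ln\tau\ge x)$, with $x$ a small multiple of $Na^5$.

It remains to prove $D\le CN^{1-\delta}$, which guarantees that the ranges in (8) and (9) are not empty. By (18) we may take Gaussian couplings. Let $t=\exp(N^{1-\delta})$. Let $\mathcal G$ be the set of initial states from which one clone, at time $t$, is within $1/4$ of $\mu$ in total variation. The theorem of [9] states that $\overline{\mu(\mathcal G)}\to1$.

From any $\xi\in\mathcal G\times\mathcal G$, the pair is within $1-(3/4)^2=7/16$ of $\pi$ at time $t$. The symmetry $\rho\to-\rho$ exchanges $h$ and $1-h$, so $\pi(h\le1/2)\ge1/2$. Starting from such a $\xi$, we therefore have $h(\xi_t)\le1/2$ with probability at least $1/16$. In equilibrium this gives

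$$\frac{2t}\tau\ge\big\langle(h(\xi_0)-h(\xi_t))^2\big\rangle\ge\frac1{64}\,\pi\big(A_+\cap(\mathcal G\times\mathcal G)\big).$$

Moreover $2\,\overline{\pi(A_+)}\ge\overline{\langle q^2\rangle}-q_0^2\ge c$, because $q_0<\Sigma$. So $\tau\le Ct$ with probability at least $c$. The Gaussian Poincaré inequality gives $\Delta\le C\sqrt N$, and Chebyshev's inequality then gives $m\le N^{1-\delta}+C\sqrt N$. Since $m\ge-\ln2N$, the proof of (B) is complete.

The argument suggests why the spherical model, which supports the form (1) [1,6], is a misleading guide to the width. Its free energy fluctuates on the scale $N^{1/3}$ [17], as much as its barrier does. In the Ising model the free energy fluctuates only on the scale $N^{1/6}$, and (17) forces any larger barrier to concentrate.

In conclusion, the logarithm of the tunnelling time of the SK model is self-averaging on every scale larger than $N^{1/6}$. If $\psi=1/3$ then $\psi_{width}\le7/30$, and the large deviation tail has the exponent $\eta=6/5$ whatever the value of $\psi$. We have not determined $\psi$. We also do not expect $7/30$ to be optimal: the heuristic rule $\psi_{width}=1-1/\eta$ of [5] would give $1/6$.

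Two points matter for simulations. A relative width decaying like $N^{-1/10}$ changes by less than a quarter between $N=64$ and $N=512$, so it can easily pass for a constant. And by (9) the disorder average of $\tau$ itself is exponential in $N$ at every $T<T_c$, so it is dominated by samples too rare to be seen.

## Acknowledgments

The estimates (2) to (4) and the mixing bound are taken from the 2026 preprints [9,10,11]. The idea of bounding fluctuations by the upper tail is due, for the convex function $F$, to Chen [16] and to Aronow and Lopatto [10]. The new step is inequality (15), which extends it to the non-convex function $\ln\tau$. The proof of (20) is a Slepian-Kahane comparison [18], and that of (18) follows the Lindeberg method as used for spin glasses in [19]. No simulations were performed.
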